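\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{assumption}[1]{\par\medskip\noindent\textbf{Assumption #1.} }{\par\medskip}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Pcl}{\mathbb P_{\mathrm{cl}}}
\newcommand{\ee}{\mathfrak e}
\newcommand{\db}{\bar d}
\newcommand{\jD}{\langle D\rangle}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}
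\newcommand{\dd}{\mathrm d}

\title{Particle tracks of infinite length\\ and the emergence of classical chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantum particle moves on a closed manifold of negative curvature, and its position is measured at regular intervals by a detector of fixed resolution. Suppose that the detector localizes the particle in small balls. For a relativistic particle we prove, at fixed $\hbar$ and for every initial state, that the infinite record of outcomes can be coupled to the record of a single classical geodesic so that the two agree outside a set of times of density zero. The entropy rate of the quantum record is exactly the Kolmogorov--Sinai entropy of the classical motion plus the entropy of the detector noise. For a non-relativistic particle the corresponding statements hold as $\hbar\to0$, for $n$ measurements with $|\log\hbar|\ll n\ll\hbar^{-2}$. For detectors of arbitrary width, Gaussian ones included, we prove that the state of the relativistic particle equidistributes and that its record has classical statistics.
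\end{abstract}

\section{Introduction: The question, earlier work, and a heuristic discussion}

A particle that crosses a cloud chamber leaves a line, whatever its wave function was when it entered. Mott \cite{Mott} explained this in perturbation theory. Ballesteros, Benoist, Fraas and Fr\"ohlich \cite{BBFF} studied a model, going back to Heisenberg, in which the position is measured again and again with limited precision. They determined the law of the whole infinite record, for every initial state and without a semi-classical limit. Their solution requires a quadratic Hamiltonian, as do the rigorous long-time results for continuous measurements in \cite{BDK}; see \cite{BBJ} for conjectures about other potentials. In \cite{BFF} general Hamiltonians are admitted, in the limit $\hbar\to0$ at a fixed number of measurements. The results on infinite tracks in that paper again concern quadratic Hamiltonians.

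We ask what becomes of a long track when the classical motion is \emph{chaotic}. A wave packet then spreads to macroscopic size within the Ehrenfest time, which is of order $|\log\hbar|$, and Egorov's theorem gives no information afterwards. It has long been argued that observation restores classical chaos; see, e.g., \cite{BHJ}. Rigorous results beyond the Ehrenfest time have been obtained in \cite{HRR1,GZ} for the state averaged over all outcomes, provided that the environment induces enough diffusion. For general Hamiltonians the threshold is a diffusion constant of order $\hbar^{4/3}$ \cite{HRR2}. A detector of fixed resolution induces a diffusion constant of order $\hbar^2$, far below this threshold.

A closely related question is whether the information produced by a repeatedly measured quantum system reflects the Kolmogorov--Sinai entropy of the classical motion. It was raised, for various measurement schemes, by Pechukas \cite{Pe} and by S\l omczy\'nski and \.Zyczkowski \cite{SZ}. Such a correspondence was established on logarithmic time scales in \cite{BCDFV}. An entropy rate, however, is a limit of infinitely many measurements, and this limit has to be taken before $\hbar$ tends to zero.

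In this paper we answer both questions for the standard model of chaotic motion, a free particle on a closed manifold of negative curvature.

\subsection{The model}\label{sec:model}

Let $M$ be a closed, connected Riemannian manifold of dimension $d\ge2$. The Hilbert space of the particle is $\cH=L^2(M)$. A \emph{detector} is a finite family $(f_q)_{q\in\cA}$ of smooth real functions on $M$ with
\begin{equation}\label{eq:pu}
\sum_{q\in\cA}f_q^2=1 .
\end{equation}
The number $f_q(x)^2$ is the probability of the outcome $q$ for a particle at $x$. Between two measurements the particle evolves for a time $\tau>0$ with the propagator $U=e^{-i\tau H}$. For a word $w=(w_1,\dots,w_n)\in\cA^n$ we set
\begin{equation}
K_q:=f_qU,\qquad K_w:=K_{w_n}\cdots K_{w_1},\qquad \PP_\rho(w):=\tr(K_w\rho K_w^*),
\end{equation}
where $\rho$ is the initial density matrix. By \eqref{eq:pu}, these numbers define a probability measure $\PP_\rho$ on $\cA^{\mathbb N}$. It is the law of the \emph{record} $Q=(Q_1,Q_2,\dots)$. If $\rho$ is given by a unit vector $\psi$, we write $\PP_\psi$ and $\EE_\psi$, and the state after $j$ measurements is
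\[
\psi_j:=K_w\psi/\|K_w\psi\|,\qquad w=(Q_1,\dots,Q_j).
\]
The averaged dynamics is $\Phi(\rho):=\sum_qK_q\rho K_q^*$, with dual $\Phi^*(A)=\sum_qK_q^*AK_q$.

We now let the same detector observe a classical particle of unit speed. Let $SM$ be the unit sphere bundle, $\lambda$ its normalized Liouville measure, $g^t$ the geodesic flow, and $\gamma_v$ the geodesic with initial velocity $v\in SM$. Given $v$, the outcomes are independent, with law
\begin{equation}\label{eq:pw}
\PP_v(w):=p_w(v):=\prod_{j=1}^nf_{w_j}\big(\gamma_v(j\tau)\big)^2 .
\end{equation}
The law of the \emph{classical record} is $\Pcl:=\int\PP_v\,\dd\lambda(v)$. The classical particle is not disturbed by the detector: it stays on one exact geodesic forever.

Two laws $\PP,\PP'$ of records are compared by Ornstein's distance
\begin{equation}
\db_n(\PP,\PP'):=\min\ \EE\Big[\frac1n\#\{j\le n:\ Q_j\ne Q'_j\}\Big],
\end{equation}
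where the minimum is over all couplings of $Q\sim\PP$ and $Q'\sim\PP'$.

\subsection{Why chaos protects a track}

Every measurement gives the particle a small random kick. In flat space the kicks add up. The momentum in the model of \cite{BBFF} performs a random walk, so that after $n$ steps the track deviates from a straight line by an amount of order $\hbar n^{3/2}$.

In negative curvature, a geodesic that stays near a given path for a long time has an almost prescribed final direction. If the detector is sharp enough for the record to determine the homotopy class of the path, then the past record fixes the direction of motion at each point of the present cell, with an error that decreases exponentially. This contraction balances the kicks. The conditional state therefore becomes a wave whose fronts are horospheres and whose amplitude varies slowly along the fronts. Such a wave cannot be concentrated near any single orbit. Its future record is that of a classical ensemble spread smoothly along unstable manifolds, and all such ensembles have almost the same records.

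Finally, the kicks heat the particle. A relativistic particle does not exceed the speed of light, and heating only shortens its wave length. The observation itself thus drives it into the classical regime.

Several ingredients have precedents. The propagation of Lagrangian states through sequences of small cutoffs, for times of order $|\log\hbar|$, underlies the entropy bounds for eigenfunctions of Anantharaman and Nonnenmacher \cite{An,AN}. Smooth ensembles on unstable manifolds are the standard pairs of hyperbolic dynamics \cite{CD}. That classical Bernoulli flows are stable under small perturbations in the sense of $\db$ is due to Ornstein and Weiss \cite{OW2}. Our main new estimate, Lemma~\ref{lem:lyap}, controls the conditional quantum state uniformly in time.

\bigskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:results} contains the assumptions and the results. In Section~\ref{sec:key} we state two key lemmas and derive from them an estimate at finite times. Theorems~\ref{thm:track}--\ref{thm:NR} are deduced in Section~\ref{sec:proofs}. The key lemmas are proved in Sections~\ref{sec:evol} and~\ref{sec:records}. Detectors of arbitrary width are treated in Section~\ref{sec:wide}, and examples are given in Section~\ref{sec:examples}. Two appendices collect facts about operators and about the classical record.

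\section{Assumptions, and summary of main results}\label{sec:results}

Let $\iota$ be the injectivity radius of $M$. We write $|D|:=(-\Delta)^{1/2}$ and $\jD:=(1-\Delta)^{1/2}$. The Sobolev space $\cH^s$ has the norm $\|\jD^s\psi\|$.

\begin{assumption}{AC}
The sectional curvatures of $M$ are at most $-\kappa^2$, for some $\kappa>0$.
\end{assumption}
\begin{assumption}{AR}
Each $f_q$ is supported in an open ball $\Omega_q$ of radius $r$, and $\tau+2r<\iota$.
\end{assumption}
\begin{assumption}{AF}
The map $x\mapsto(f_q(x)^2)_{q\in\cA}$ is an embedding of $M$ in $\mathbb R^{\cA}$.
\end{assumption}

Assumption \textbf{AR} concerns the resolution of the detector. Assumption \textbf{AF} says that different positions give different statistics.

We call $H$ \emph{relativistic} if it is self-adjoint and $H-|D|$ is a pseudo-differential operator of order zero. In units where $\hbar$ and the speed of light equal $1$, an example is a particle of mass $m_0$ in smooth external potentials,
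\[
H=\big((-i\nabla-\mathbf A)^2+m_0^2\big)^{1/2}+V .
\]

\subsection{Tracks of infinite length}

Our main result contains no small parameter.

\begin{theorem}\label{thm:track}
Assume \textbf{AC}, \textbf{AR} and \textbf{AF}, and let $H$ be relativistic. For every density matrix $\rho$ there are random variables $Q$, $v$, $Q^{\rm cl}$ on a common probability space such that $Q$ has law $\PP_\rho$, $v$ has law $\lambda$, $Q^{\rm cl}$ has conditional law $\PP_v$ given $v$, and
\begin{equation}\label{eq:density0}
\lim_{n\to\infty}\frac1n\#\{j\le n:\ Q_j\ne Q_j^{\rm cl}\}=0\qquad\text{almost surely.}
\end{equation}
In particular, almost surely, the geodesic $\gamma_v$ satisfies $\gamma_v(j\tau)\in\Omega_{Q_j}$ for all $j$ outside a set of density zero.
\end{theorem}

The geodesic is fitted to the whole record; the theorem does not predict it from $\rho$.

\subsection{The entropy of a track}

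Let $h_{\rm KS}$ be the Kolmogorov--Sinai entropy of $g^1$ with respect to $\lambda$. By Pesin's formula it is the sum of the positive Lyapunov exponents. The entropy of the detector noise is
\[
h_{\rm noise}:=-\frac1{\vol M}\int_M\sum_qf_q^2\log f_q^2\ \dd x .
\]

\begin{theorem}\label{thm:entropy}
Under the assumptions of Theorem~\ref{thm:track}, for every density matrix $\rho$,
\[
\lim_{n\to\infty}-\frac1n\log\PP_\rho(Q_1,\dots,Q_n)=\tau h_{\rm KS}+h_{\rm noise}\qquad\PP_\rho\text{-almost surely.}
\]
The Shannon entropy of $(Q_1,\dots,Q_n)$, divided by $n$, has the same limit.
\end{theorem}

\subsection{The non-relativistic particle}

Here $U=e^{i\tau\hbar\Delta/2}$, and the speed of the particle is the operator $\hbar|D|$. The detector and $\tau$ do not depend on $\hbar$. This is the regime of \cite{BFF}.

\begin{theorem}\label{thm:NR}
Assume \textbf{AC} and \textbf{AR}. Let $\rho_\hbar$ be density matrices in which the distribution of $\hbar|D|$ converges to the point mass at $1$, as $\hbar\to0$. If $n=n(\hbar)$ satisfies
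\[
n/|\log\hbar|\to\infty\qquad\text{and}\qquad n\hbar^2\to0,
\]
then $\db_n(\PP_{\rho_\hbar},\Pcl)\to0$. The Shannon entropy of $(Q_1,\dots,Q_n)$, divided by $n$, tends to $\tau h_{\rm KS}+h_{\rm noise}$.
\end{theorem}

\noindent\textbf{Remark.} Both time scales have a simple origin. A wave packet launched along a closed geodesic stays near it for a time proportional to $|\log\hbar|$. Each measurement adds the expectation of $\frac{\hbar^2}2\sum_q|\nabla f_q|^2$ to the kinetic energy, so the speed begins to change when $n\sim\hbar^{-2}$.

\subsection{Detectors of arbitrary width}

An operator has \emph{order $\mu$} if it is bounded from $\cH^s$ to $\cH^{s-\mu}$ for all $s$. We call $A$ an \emph{observable with symbol} $a\in C^\infty(SM)$ if $A-\Op(a)$ has order $-1$. Here $a$ is extended to $T^*M$ with homogeneity zero; see Appendix~\ref{app:ops}.

\begin{theorem}\label{thm:wide}
Assume \textbf{AC}, \textbf{AF} and $\tau<\iota$, and let $H$ be relativistic. For every unit vector $\psi$ and every observable $A$ with symbol $a$,
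\[
\lim_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\langle\psi_j,A\psi_j\rangle=\int_{SM}a\,\dd\lambda\qquad\PP_\psi\text{-almost surely.}
\]
Moreover, almost surely, every word $w$ occurs in the record with asymptotic frequency $\Pcl(w)$.
\end{theorem}

This is an analogue of quantum unique ergodicity \cite{RS} for an observed particle. It has no exceptional initial states, however weak the detector is.

\medskip\noindent\textbf{Remark.} We do not know whether Theorems~\ref{thm:track}--\ref{thm:NR} hold for detectors with Gaussian tails. For these, paths in different homotopy classes contribute to one record and can interfere. We also obtain no rate of convergence in \eqref{eq:density0}.

\section{The law of the record over a finite time}\label{sec:key}

In Sections~\ref{sec:key}--\ref{sec:records} we assume \textbf{AC} and \textbf{AR}. To treat both kinds of particle at once, we modify the non-relativistic kinetic energy away from unit speed. Fix $\eta_0\in(0,\frac12)$ with
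\begin{equation}\label{eq:eta0}
(1+\eta_0)\tau+2r<\iota .
\end{equation}
Choose $\Xi\in C_c^\infty((1-\eta_0,1+\eta_0))$ with $|\Xi'|\le\eta_0$ and $\Xi'(y)=y-1$ for $|y-1|\le\eta_0/2$. Set
\begin{equation}\label{eq:Hmod}
\widetilde H_\hbar:=|D|+\hbar^{-1}\Xi(\hbar|D|),\qquad 0<\hbar\le1 .
\end{equation}
A Hamiltonian is \emph{admissible} if it is either a fixed relativistic $H$ or one of the operators $\widetilde H_\hbar$. Its \emph{speed function} is $c(y):=1$ in the first case and $c(y):=1+\Xi'(\hbar y)$ in the second. Constants will never depend on $\hbar$ or on the state. The quantity
\begin{equation}
\ee(\psi):=\|\jD^{-1}\psi\|^2+\|(c(|D|)-1)\psi\|^2
\end{equation}
is small if the wave length is short and the speed is close to $1$.

Let $\cB_q$ be the set of functions on $\Omega_q$ obtained by restricting Busemann functions of the universal cover $\widetilde M$ to a lift of $\Omega_q$. Their level sets are pieces of horospheres. Fix $\chi_q\in C_c^\infty(\Omega_q)$ with $0\le\chi_q\le1$ and $\chi_q=1$ on $\supp f_q$. For $b\in\cB_q$ we define the vector-valued operator
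\begin{equation}
B_{q,b}:=\chi_q\big(-i\nabla-(\nabla b)\,|D|\big),\qquad\text{with symbol}\quad\beta_{q,b}(x,p)=\chi_q(x)\big(p-|p|\nabla b(x)\big).
\end{equation}
For $\psi\in\cH^1$ we set
\begin{equation}
\cN(\psi):=\inf\big\{\|B_{q,b}\psi\|:\ \supp\psi\subset\supp f_q,\ b\in\cB_q\big\},
\end{equation}
with $\inf\emptyset=\infty$. On a \emph{horospherical wave} $ue^{iyb}$, with a fixed smooth amplitude $u$, this quantity stays bounded as $y\to\infty$. Such waves take over the role that coherent states play in \cite{BBFF}. The first key lemma says that the particle is driven towards them.

\begin{lemma}\label{lem:lyap}
There is a constant $C$ such that, for admissible $H$, all unit vectors $\psi\in\cH^1$ and all $j\ge1$,
\[
\EE_\psi\,\cN(\psi_j)^2\le C\big(1+e^{-j/C}\|\psi\|_{\cH^1}^2\big).
\]
\end{lemma}

The second says that they produce classical records.

\begin{lemma}\label{lem:block}
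There are numbers $\varepsilon_k\to0$ and $C_k<\infty$ such that, for admissible $H$ and all unit vectors $\psi\in\cH^1$,
\[
\db_k(\PP_\psi,\Pcl)\le\varepsilon_k\big(1+\cN(\psi)^2\big)+C_k\,\ee(\psi).
\]
Let $H$ be relativistic, let $A$ be an observable with symbol $a$, and put $A_k:=\frac1k\sum_{i=0}^{k-1}\Phi^{*i}(A)$. Then $|\langle\psi,A_k\psi\rangle-\int a\,\dd\lambda|$ obeys a bound of the same form, with $\varepsilon_k$ and $C_k$ depending on $A$.
\end{lemma}

We also need some consequences of the Bernoulli property of the geodesic flow. They are derived in Appendix~\ref{app:cl}. Let $\PP$ be a law on $\cA^{\mathbb N}$, and split $\mathbb N$ into consecutive blocks of lengths $\ell_1,\ell_2,\dots$. Let $e_i$ be the $\db_{\ell_i}$-distance between $\Pcl$ and the conditional law of the $i$-th block, given the earlier blocks.

\begin{lemma}\label{lem:bern}
There is a sequence $\theta_k\to0$, depending only on $\Pcl$, such that (a) and (b) below hold.
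\begin{itemize}
\item[(a)] If $\Psi:\cA^k\to\mathbb R$ is $1$-Lipschitz for the normalized Hamming distance, then $\int|\Psi-\int\Psi\,\dd\Pcl|\,\dd\Pcl\le\theta_k$.
\item[(b)] If all $\ell_i$ equal $k$, then $\db_{Ik}(\PP,\Pcl)\le\theta_k+\frac1I\sum_{i=1}^I\EE\,e_i$ for every $I\ge1$.
\item[(c)] If $\ell_i=i$ and $e_i\to0$ almost surely, then $\PP$ and $\Pcl$ have a coupling that satisfies \eqref{eq:density0}.
\end{itemize}
\end{lemma}

The last preliminary expresses the heating of the particle.

\begin{lemma}\label{lem:heat}
Assume \textbf{AF}. If $E$ is compact, then $\frac1n\sum_{j=1}^n\Phi^{*j}(E)\to0$ in operator norm.
\end{lemma}

\begin{proof}
The map $\Phi^*$ contracts the operator norm, so we may take $E$ to be Hilbert--Schmidt. Since $\sum_qK_q^*K_q=\sum_qK_qK_q^*=1$, the Cauchy--Schwarz inequality shows that $\Phi^*$ also contracts the Hilbert--Schmidt norm. By the mean ergodic theorem it suffices to show that it has no nonzero Hilbert--Schmidt fixed point $G$. We may take $G=G^*$. Then
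\[
\sum_q\|[G,K_q]\|_{\rm HS}^2=2\tr G^2-2\tr\big(G\,\Phi^*(G)\big)=0 .
\]
Hence $G$ commutes with $K_qK_q^*=f_q^2$. If $G\ne0$, it has a finite-dimensional eigenspace, which contains a joint eigenvector of the operators $f_q^2$. By \textbf{AF} such a vector is supported at one point. This is impossible.
\end{proof}

\begin{proposition}\label{prop:finite}
For every $\delta>0$ there is $C_\delta$ such that, for admissible $H$, all unit vectors $\psi\in\cH^1$ and all $n\ge1$,
\begin{equation}\label{eq:finite}
\db_n(\PP_\psi,\Pcl)\le\delta+\frac{C_\delta}n\Big(1+\log\|\psi\|_{\cH^1}+\sum_{j=1}^n\EE_\psi\,\ee(\psi_j)\Big).
\end{equation}
If $H$ is relativistic and \textbf{AF} holds, the sum over $j$ can be omitted. In that case we also have, for every observable $A$ with symbol $a$,
\begin{equation}\label{eq:finiteA}
\Big|\langle\psi,A_n\psi\rangle-\int a\,\dd\lambda\Big|\le\delta+\frac{C_{\delta,A}}n\big(1+\log\|\psi\|_{\cH^1}\big).
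\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lyap}, $\EE_\psi\cN(\psi_j)^2\le2C$ for $j\ge j_0:=1+2C\log\|\psi\|_{\cH^1}$. Choose $k$ with $(1+2C)\varepsilon_k+\theta_k\le\delta$, and split time into blocks of length $k$. Given the first $j$ outcomes, the law of the later ones is $\PP_{\psi_j}$. We apply Lemma~\ref{lem:block} to each complete block that starts after $j_0$, and count all remaining times as errors. Lemma~\ref{lem:bern}(b) gives
\[
\db_n(\PP_\psi,\Pcl)\le\delta+\frac{j_0+2k}n+\frac{kC_k}n\sum_{j=1}^n\EE_\psi\,\ee(\psi_j),
\]
which is \eqref{eq:finite}.

For relativistic $H$ we have $\EE_\psi\,\ee(\psi_j)=\langle\psi,\Phi^{*j}(\jD^{-2})\psi\rangle$. By Lemma~\ref{lem:heat}, the contribution of the sum is less than $\delta$ for large $n$, uniformly in $\psi$. The finitely many other values of $n$ are absorbed in the constant. Finally,
\[
\langle\psi,A_n\psi\rangle=\frac1n\sum_{j=0}^{n-1}\EE_\psi\langle\psi_j,A_k\psi_j\rangle+O(k\|A\|/n).
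\]
So \eqref{eq:finiteA} follows in the same way from the second part of Lemma~\ref{lem:block}.
\end{proof}

\section{Passage to long times and proofs of Theorems \ref{thm:track}--\ref{thm:NR}}\label{sec:proofs}

We shall use two elementary facts. The distance $\db_n$ is convex in each argument. For unit vectors, the total variation distance of $\PP_\psi$ and $\PP_{\psi'}$ is at most $\|\psi-\psi'\|$.

Let $H$ be relativistic. The norm $\|H\phi\|+\|\phi\|$ is equivalent to that of $\cH^1$, the propagator preserves it, and the commutators $[H,f_q]$ are bounded. By induction on $j$ we obtain, for an arbitrary detector,
\begin{equation}\label{eq:growth}
\Big(\sum_{w\in\cA^j}\|K_w\phi\|_{\cH^1}^2\Big)^{1/2}\le C\big(\|\phi\|_{\cH^1}+j\|\phi\|\big).
\end{equation}
We put $n_i:=1+2+\dots+i$.

\begin{lemma}\label{lem:as}
Let $H$ be relativistic and the detector arbitrary. Let $E_i\ge0$ be functions on the unit sphere of $\cH$ with a common Lipschitz constant, such that
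\[
\sup\{E_i(\phi):\ \|\phi\|_{\cH^1}\le i^5\}\to0 .
\]
Then $E_i(\psi_{n_{i-1}})\to0$, $\PP_\psi$-almost surely, for every unit vector $\psi\in\cH$.
\end{lemma}

\begin{proof}
Given $0<\eta<\frac14$, choose $\phi\in\cH^1$ with $\|\psi-\phi\|\le\eta$. Put $\phi_j:=K_w\phi/\|K_w\psi\|$, where $w=(Q_1,\dots,Q_j)$. Under $\PP_\psi$, the sequence $\|\psi_j-\phi_j\|^2$ is a non-negative supermartingale. By Doob's inequality, $\sup_j\|\psi_j-\phi_j\|\le\sqrt\eta$ with probability at least $1-\eta$.

By \eqref{eq:growth}, $\EE_\psi\|\phi_j\|^2_{\cH^1}=O(j^2)$. The Borel--Cantelli lemma gives $\|\phi_j\|_{\cH^1}\le j^2$ for all large $j$, almost surely. Hence, with probability at least $1-\eta$, the vector $\psi_{n_{i-1}}$ is eventually within $2\sqrt\eta$ of a unit vector whose $\cH^1$-norm is at most $2i^4$. On this event $\limsup_iE_i(\psi_{n_{i-1}})\le C\sqrt\eta$. Now let $\eta\to0$.
\end{proof}

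\begin{proof}[Proof of Theorem~\ref{thm:track}]
A mixture of couplings is a coupling of the mixtures, so we may assume that $\rho$ is pure. By Proposition~\ref{prop:finite}, the functions $E_i(\phi):=\db_i(\PP_\phi,\Pcl)$ satisfy the hypotheses of Lemma~\ref{lem:as}. For blocks of lengths $\ell_i=i$ we have $e_i=E_i(\psi_{n_{i-1}})$. So Lemma~\ref{lem:bern}(c) provides the coupling of $Q$ and $Q^{\rm cl}$. We then draw $v$ from its conditional law given $Q^{\rm cl}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
By Lemma~\ref{lem:clentropy}, the ergodic process $Q^{\rm cl}$ has entropy rate $h:=\tau h_{\rm KS}+h_{\rm noise}$. By the Shannon--McMillan--Breiman theorem, $-\frac1n\log\Pcl(Q_1^{\rm cl},\dots,Q_n^{\rm cl})\to h$ almost surely.

Given $\delta>0$, choose $\delta'>0$ so that balls of normalized Hamming radius $\delta'$ in $\cA^n$ have at most $e^{n\delta}$ elements. We use the coupling of Theorem~\ref{thm:track}. In the rest of the proof, $Q$ and $Q^{\rm cl}$ stand for the first $n$ symbols.

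Almost surely, for large $n$, the word $Q$ lies in the $\delta'$-neighborhood of $\{w:\Pcl(w)\ge e^{-n(h+\delta)}\}$. This neighborhood has at most $e^{n(h+2\delta)}$ elements. Those with $\PP_\rho(w)<e^{-n(h+3\delta)}$ have total $\PP_\rho$-probability at most $e^{-n\delta}$. By the Borel--Cantelli lemma, $\limsup-\frac1n\log\PP_\rho(Q)\le h+3\delta$.

Conversely, the $\delta'$-neighborhood of $G_n:=\{w:\PP_\rho(w)\ge e^{-n(h-3\delta)}\}$ has at most $e^{n(h-2\delta)}$ elements. Those with $\Pcl(w)\le e^{-n(h-\delta)}$ have total $\Pcl$-probability at most $e^{-n\delta}$. Hence $Q^{\rm cl}$ eventually lies outside this neighborhood, and $Q$ eventually lies outside $G_n$. This proves the first assertion.

By Fano's inequality, the Shannon entropies per symbol of two laws on $\cA^n$ differ by a quantity that tends to zero with $\db_n$, uniformly in $n$. This gives the second assertion.
\end{proof}

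\begin{proof}[Proof of Theorem~\ref{thm:NR}]
For $\varphi\in C_c^\infty((0,\infty))$, the semi-classical calculus \cite{Zw} gives
\begin{equation}\label{eq:drift}
\sum_qf_q\,\varphi(\hbar|D|)\,f_q-\varphi(\hbar|D|)=-\frac12\sum_q\big[f_q,[f_q,\varphi(\hbar|D|)]\big]=O(\hbar^2)
\end{equation}
in operator norm. Both $U$ and $\widetilde U:=e^{-i\tau\widetilde H_\hbar}$ commute with $|D|$. For either dynamics, the mean of $\varphi(\hbar|D|)$ therefore changes by $O(j\hbar^2)$ in $j$ steps.

Let $\Pi_\eta$ be the spectral projection onto $\{|\hbar|D|-1|\le\eta\}$, where $0<\eta\le\eta_0/4$. Let $\ell$ be the integer part of $\min\{(n|\log\hbar|)^{1/2},\hbar^{-1/2}\}$. Then $\ell/|\log\hbar|\to\infty$, $\ell/n\to0$ and $\hbar\ell^{3/2}\to0$.

First let $\psi=\Pi_\eta\psi$ be a unit vector. On the range of $\Pi_{\eta_0/2}$ the operators $U$ and $\widetilde U$ agree up to a constant phase, which we discard. By \eqref{eq:drift}, the averaged state after $j$ steps has weight $O(j\hbar^2)$ outside this range. We regard $(K_w\psi)_{w\in\cA^\ell}$ as a unit vector in $\ell^2(\cA^\ell;\cH)$ and replace $U$ by $\widetilde U$ one factor at a time. This changes the vector by $\sum_{j\le\ell}O(\hbar\sqrt j)=o(1)$. The law of the first $\ell$ outcomes changes by $o(1)$ in total variation.

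For the dynamics $\widetilde U$, \eqref{eq:drift} gives $\EE_\psi\,\ee(\psi_j)\le\eta^2+o(1)$ for $j\le\ell$. Moreover, $\|\psi\|_{\cH^1}\le3/\hbar$. By \eqref{eq:finite}, the original dynamics thus satisfies
\[
\db_\ell(\PP_\psi,\Pcl)\le\delta+C_\delta\eta^2+o(1),
\]
uniformly in $\psi$. An arbitrary unit vector $\psi$ is within $\sqrt2\,\|(1-\Pi_\eta)\psi\|$ of a unit vector in the range of $\Pi_\eta$. By convexity, every density matrix $\rho$ therefore satisfies
\begin{equation}\label{eq:NRblock}
\db_\ell(\PP_\rho,\Pcl)\le\big(2\tr\rho(1-\Pi_\eta)\big)^{1/2}+\delta+C_\delta\eta^2+o(1).
\end{equation}

Since $n\hbar^2\to0$, \eqref{eq:drift} also shows that $\tr\Phi^j(\rho_\hbar)(1-\Pi_\eta)\to0$, uniformly in $j\le n$. We apply \eqref{eq:NRblock} to the conditional state at the start of each block of length $\ell$. Lemma~\ref{lem:bern}(b) and Jensen's inequality yield $\limsup_{\hbar\to0}\db_n(\PP_{\rho_\hbar},\Pcl)\le\delta+C_\delta\eta^2$. Let $\eta\to0$ and then $\delta\to0$. The statement on entropy follows from Lemma~\ref{lem:clentropy} and Fano's inequality.
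\end{proof}

\section{Time evolution of horospherical waves}\label{sec:evol}

This section contains the proof of Lemma~\ref{lem:lyap}. We use the following standard facts about Busemann functions $b$ on $\widetilde M$. They satisfy $|\nabla b|=1$, and
\begin{equation}\label{eq:hess}
\operatorname{Hess}b\,(v,v)\ge\kappa\big(1-\langle v,\nabla b\rangle^2\big)\qquad\text{for }|v|=1;
\end{equation}
see \cite{HI}. Every unit vector is a value of $\nabla b$ for some $b$. The graph of $\nabla b$ is a weak unstable leaf of the geodesic flow. These leaves are smooth with uniform bounds \cite{LMM}, so each covariant derivative of $\nabla b$ is bounded, uniformly in $b$.

\begin{lemma}\label{lem:geom}
There is $m\ge1$ with the following property. For all $q\in\cA$, $b\in\cB_q$ and $w\in\cA^m$ there is $b'\in\cB_{w_m}$ such that
\begin{equation}\label{eq:contract}
|g^{mu\tau}v-\nabla b'|\le\tfrac12\,|v-\nabla b|
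\end{equation}
whenever $v\in SM$ and $|u-1|\le\eta_0$ satisfy $\gamma_v(0)\in\Omega_q$ and $\gamma_v(ju\tau)\in\Omega_{w_j}$ for $1\le j\le m$. The gradients are evaluated at the respective base points.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of these pairs $(v,u)$; we may assume that it is not empty. Fix a lift of $\Omega_q$, and lift $b$ and the geodesics accordingly. The lifted geodesics all visit the \emph{same} lifts of $\Omega_{w_1},\dots,\Omega_{w_m}$. Indeed, the center of each lifted ball is within $2r+(1+\eta_0)\tau<\iota$ of the center of the previous one, whereas distinct lifts of a point are at least $2\iota$ apart. Consequently, any two of the segments have initial points within $2r$ and end points within $2r$ of each other. Their lengths $T=mu\tau$ differ by at most $4r$.

For a Busemann function $b'$ and a geodesic $\gamma$, let $\alpha_{b'}(t)\in[0,\pi]$ be the angle between $\dot\gamma(t)$ and $\nabla b'$. Then $|\dot\gamma-\nabla b'|=2\sin(\alpha_{b'}/2)$. By \eqref{eq:hess}, $\frac{\dd}{\dd t}\cos\alpha_{b'}\ge\kappa\sin^2\alpha_{b'}$. So $\alpha_{b'}$ is non-increasing, and
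\begin{equation}\label{eq:tan}
\tan\frac{\alpha_{b'}(t)}2\le e^{-\kappa(t-t')}\tan\frac{\alpha_{b'}(t')}2\qquad(t\ge t').
\end{equation}

If $\alpha_b(0)\le\pi/2$ for some element of $\Gamma$, we take $b'=b$. Otherwise we choose $b'$ such that $\alpha_{b'}(0)=0$ for some element of $\Gamma$. In both cases one element has $\alpha_{b'}(0)\le\pi/2$. For this element, \eqref{eq:tan} gives
\[
T-\big(b'(\gamma(T))-b'(\gamma(0))\big)=\int_0^T(1-\cos\alpha_{b'})\,\dd t\le\frac1\kappa .
\]
Since $b'$ is $1$-Lipschitz, the same integral is at most $t_0:=8r+1/\kappa$ for \emph{every} element of $\Gamma$. Take $m$ so large that $T\ge t_0$ and $\sqrt2\,e^{-\kappa(T-t_0)}\le\frac12$ for all $T\ge m(1-\eta_0)\tau$. By monotonicity, every element has $\alpha_{b'}(t_0)\le\pi/2$, and hence
\[
\sin\frac{\alpha_{b'}(T)}2\le e^{-\kappa(T-t_0)}.
\]
This proves \eqref{eq:contract} for the elements with $\alpha_b(0)>\pi/2$. If an element has $\alpha_b(0)\le\pi/2$, then $b'=b$, and \eqref{eq:tan} gives $\sin(\alpha_b(T)/2)\le\sqrt2\,e^{-\kappa T}\sin(\alpha_b(0)/2)$. This again implies \eqref{eq:contract}. Restricting $b'$ to the last lifted ball defines the required element of $\cB_{w_m}$.
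\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lyap}]
Let $\psi\in\cH^1$ be supported in $\supp f_q$, and let $b\in\cB_q$. For each $w\in\cA^m$, let $b'=b'(w)$ be given by Lemma~\ref{lem:geom}. Let $\phi^t$ be the classical flow \eqref{eq:flow}. By Egorov's theorem \eqref{eq:egorov},
\begin{equation}\label{eq:Kw}
U^{-m}K_w=\Op(a_w)+(\text{order }{-1}),\qquad a_w:=\prod_{j=1}^mf_{w_j}\circ\phi^{j\tau},\qquad\sum_wa_w^2=1 .
\end{equation}
We express $B_{q,b}$ and $B_{w_m,b'}$ in fixed orthonormal frames on the balls, so that their components have real symbols. By \eqref{eq:egorov} and \eqref{eq:Kw}, the operator $U^{-m}B_{w_m,b'}K_w\chi_q$ differs by a bounded operator from the quantization of
\[
\sigma_w:=\chi_q\,a_w\,\big(\beta_{w_m,b'}\circ\phi^{m\tau}\big).
\]
If $\sigma_w(x,p)\ne0$, then Lemma~\ref{lem:geom} applies to $v=p/|p|$ and $u=c(|p|)$. Since the flow preserves $|p|$, we obtain
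\[
\sum_w|\sigma_w|^2\le\frac14\sum_wa_w^2\,|\beta_{q,b}|^2=\frac14\,|\beta_{q,b}|^2 .
\]
All symbols involved are bounded in $S^1$, uniformly in $b$, $b'$ and $\hbar$. As $\chi_q\psi=\psi$, Lemma~\ref{lem:FP} yields
\[
\sum_w\|B_{w_m,b'}K_w\psi\|^2\le\frac12\|B_{q,b}\psi\|^2+C\|\psi\|^2 .
\]
The vector $K_w\psi$ is supported in $\supp f_{w_m}$. Taking the infimum over $q$ and $b$, we arrive at
\begin{equation}\label{eq:LY}
\sum_{w\in\cA^m}\cN(K_w\psi)^2\le\frac12\,\cN(\psi)^2+C\|\psi\|^2 .
\end{equation}

Now let $\psi$ be any unit vector in $\cH^1$. The functional $\cN$ is homogeneous of degree one, so $y_j:=\EE_\psi\cN(\psi_j)^2$ equals $\sum_{w\in\cA^j}\cN(K_w\psi)^2$. By \eqref{eq:LY}, $y_{j+m}\le\frac12y_j+C$ for $j\ge1$. For $1\le j\le m$ we have $y_j\le C\|\psi\|^2_{\cH^1}$, because the operators $K_q$ are bounded on $\cH^1$. The lemma follows by iteration.
\end{proof}

\section{The records produced by horospherical waves}\label{sec:records}

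This section contains the proof of Lemma~\ref{lem:block}. Throughout, $\psi\in\cH^1$ is a unit vector supported in $\supp f_q$, $b\in\cB_q$, and $N:=\|B_{q,b}\psi\|$. Let $\nabla^\perp$ be the part of the gradient that is tangent to the level sets of $b$. The tangential part of $B_{q,b}\psi$ is $-i\nabla^\perp\psi$, so
\begin{equation}\label{eq:perp}
\|\nabla^\perp\psi\|\le N .
\end{equation}
Let $\nu$ be the image of the measure $|\psi(x)|^2\dd x$ under the map $x\mapsto\nabla b(x)\in SM$.

\begin{lemma}\label{lem:leaf}
If $A$ is an observable with symbol $a$, then
\[
\Big|\langle\psi,A\psi\rangle-\int a\,\dd\nu\Big|\le C_A(1+N)\,\|\jD^{-1}\psi\| .
\]
\end{lemma}

\begin{proof}
Extend $a$ smoothly to the unit ball bundle, and integrate its gradient along the chord from $\nabla b(x)$ to $p/|p|$. This gives
\[
\chi_q(x)^2\big(a(x,p/|p|)-a(x,\nabla b(x))\big)=\sigma(x,p)\cdot\beta_{q,b}(x,p),
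\]
with $\sigma$ bounded in $S^{-1}$, uniformly in $b$. Hence $\chi_q(A-a(\nabla b))\chi_q=\Op(\sigma)\cdot B_{q,b}+(\text{order }{-1})$. Take the expectation in $\psi=\chi_q\psi$, and use $\|\Op(\sigma)^*\psi\|\le C\|\jD^{-1}\psi\|$.
\end{proof}

For $v\in SM$ and $0<s\le1$, let $\cD_s(v)$ be the following plaque of the weak stable leaf of $v$. It consists of the vectors $v'$ for which suitable lifts of $\gamma_v$ and $\gamma_{v'}$ stay within distance $s$ for all $t\ge0$. The distance between forward asymptotic geodesics of $\widetilde M$ is non-increasing. So the lift of $\cD_s(v)$ projects onto a ball of radius $s$ in $\widetilde M$.

We use Anosov's theorem that the weak stable foliation is absolutely continuous, with locally bounded Jacobians \cite{Ano,Ba}. It implies that, in a box of local product structure, $\lambda$ is comparable to the measure obtained by integrating the volumes of the weak stable plaques over any local strong unstable leaf. The map $\nabla b$ sends a level set of $b$ into a strong unstable leaf. Covering by boundedly many boxes, we obtain the following statement. If $E$ is a Borel subset of a level set of $b\in\cB_q$, and an open set $G\subset SM$ contains $\cD_s(\nabla b(x))$ for all $x\in E$, then
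\begin{equation}\label{eq:ac}
\vol_{d-1}(E)\le C_s\,\lambda(G).
\end{equation}
The constant does not depend on $q$, on $b$ or on the level.

\begin{lemma}\label{lem:sob}
Let $F$ be continuous on $SM$ with $|F|\le1$. Assume that $|F(v)-F(v')|\le s$ whenever $0<s\le1$ and $v'\in\cD_s(v)$. Then, for all $0<s\le1$,
\[
\int|F|\,\dd\nu\le2s+C'_s\,(1+N^2)\Big(\int|F|\,\dd\lambda\Big)^{1/d}.
\]
\end{lemma}

\begin{proof}
Let $\Sigma_t:=\{b=t\}\subset\Omega_q$ and $E_t:=\{x\in\Sigma_t:|F(\nabla b(x))|>2s\}$. We apply \eqref{eq:ac} with $G=\{|F|>s\}$ and find that $\vol_{d-1}(E_t)\le C_ss^{-1}\int|F|\,\dd\lambda$.

Horospheres have dimension $d-1$ and uniformly bounded geometry. The Sobolev embedding into $L^{2d/(d-1)}$ therefore holds on them with a uniform constant. By H\"older's inequality, for almost every $t$,
\[
\int_{E_t}|\psi|^2\le C\,\vol_{d-1}(E_t)^{1/d}\int_{\Sigma_t}\big(|\psi|^2+|\nabla^\perp\psi|^2\big).
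\]
We integrate over $t$, using $|\nabla b|=1$ and \eqref{eq:perp}. This bounds $\nu(|F|>2s)$ by the second term in the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
We may assume $\cN(\psi)<\infty$, and it suffices to prove the bounds with $N$ in place of $\cN(\psi)$. Put $\PP_\nu:=\int\PP_v\,\dd\nu(v)$.

For $w\in\cA^k$, formula \eqref{eq:Kw} with $k$ in place of $m$ shows that $K_w^*K_w=\Op(a_w^2)+(\text{order }{-1})$. The function $a_w^2$ is obtained from $p_w$, see \eqref{eq:pw}, by replacing the speed $1$ by $c(|p|)$. By Taylor's formula, $a_w^2-p_w=(c(|p|)-1)\sigma$ with $\sigma$ bounded in $S^0$. Thus
\[
K_w^*K_w=\Op(p_w)+\Op(\sigma)(c(|D|)-1)+(\text{order }{-1}).
\]
Lemma~\ref{lem:leaf} now gives
\begin{equation}\label{eq:TV}
\sum_{w\in\cA^k}|\PP_\psi(w)-\PP_\nu(w)|\le C_k(1+N)\,\ee(\psi)^{1/2}\le\frac{1+N^2}k+C_k'\,\ee(\psi).
\end{equation}

Next, let $\Psi$ be $1$-Lipschitz on $\cA^k$, and put $F(v):=\int\Psi\,\dd\PP_v-\int\Psi\,\dd\Pcl$. Then $|F|\le1$, and $\int|F|\,\dd\lambda\le\theta_k$ by Lemma~\ref{lem:bern}(a). If $v'\in\cD_s(v)$, the outcomes under $\PP_v$ and $\PP_{v'}$ can be coupled so that they differ with probability at most $Ls$ at each time. Here $L\ge1$ depends only on the detector. Hence Lemma~\ref{lem:sob} applies to $F/L$. By Kantorovich duality,
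\[
\db_k(\PP_\nu,\Pcl)=\sup_\Psi\int F\,\dd\nu\le2Ls+LC_s'(1+N^2)\,\theta_k^{1/d}.
\]
We let $s=s_k$ tend to zero so slowly that $C'_{s_k}\theta_k^{1/d}\to0$. Together with \eqref{eq:TV}, this proves the first assertion.

For the second, note that $\sum_qf_qAf_q-A$ has order $-1$. By \eqref{eq:egorov}, $A_k$ is an observable with symbol $a_k:=\frac1k\sum_{i<k}a\circ g^{i\tau}$. Lemma~\ref{lem:leaf} compares $\langle\psi,A_k\psi\rangle$ with $\int a_k\,\dd\nu$, with an error as in \eqref{eq:TV}. The function $F:=a_k-\int a\,\dd\lambda$ tends to zero in $L^1(\lambda)$, because $g^\tau$ is ergodic. Two geodesics that stay within distance $s$ for $t\ge0$ have velocities within $Cs$ of each other. So Lemma~\ref{lem:sob} applies to a fixed multiple of $F$, and we conclude as before.
\end{proof}

\section{Detectors of arbitrary width: proof of Theorem \ref{thm:wide}}\label{sec:wide}

We now drop \textbf{AR}. The entropy of the averaged state grows only logarithmically, and this forces the state to commute approximately with all functions of the position. On average, the given detector can then be replaced by a sharp one. The argument resembles the entropy criterion for random walks \cite{KV}.

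Let $S(\sigma):=-\tr\sigma\log\sigma$ and $\mathsf D_f(\sigma):=\sum_qf_q\sigma f_q$, and let $\|\cdot\|_1$ be the trace norm.

\begin{lemma}\label{lem:gain}
Let $f$ satisfy \textbf{AF}, and let $f'$ be any detector. There is $C$ such that, for every density matrix $\sigma$ with $S(\sigma)<\infty$, we have $S(\mathsf D_f\sigma)\ge S(\sigma)$ and
\[
\|\mathsf D_{f'}\sigma-\mathsf D_f\sigma\|_1\le C\big(S(\mathsf D_f\sigma)-S(\sigma)\big)^{1/6}.
\]
\end{lemma}

\begin{proof}
Write $\mathsf D=\mathsf D_f$ and $\epsilon:=\|\sigma-\mathsf D^2\sigma\|_1$. The first step is an inequality of Buscemi, Das and Wilde \cite{BDW}. The map $\mathsf D$ is unital and self-dual, and the logarithm is operator concave. Hence, for $t>0$,
\[
-\tr(\mathsf D\sigma)\log(\mathsf D\sigma+t)\ge-\tr\sigma\log(\mathsf D^2\sigma+t).
\]
Letting $t\downarrow0$ and using Pinsker's inequality, we get $S(\mathsf D\sigma)-S(\sigma)\ge\epsilon^2/2$.

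For an integer $l\ge1$, let $V:\cH\to\cH\otimes(\mathbb C^{\cA})^{\otimes2l}$ be multiplication by the unit vector $f(x)^{\otimes2l}$. Then $\mathsf D^{2l}\sigma$ is the partial trace of $V\sigma V^*$. Let $Z_q$ be the operator on $(\mathbb C^{\cA})^{\otimes2l}$ that counts the fraction of factors with index $q$. The variance of the binomial distribution gives $\|(Z_q-f_q^2)V\|^2\le1/(8l)$. The partial trace of $[Z_q,V\sigma V^*]$ vanishes, so $\|[f_q^2,\mathsf D^{2l}\sigma]\|_1\le l^{-1/2}$. Also $\|\sigma-\mathsf D^{2l}\sigma\|_1\le l\epsilon$. Optimizing in $l$, we obtain
\[
\|[f_q^2,\sigma]\|_1\le\inf_l\big(l^{-1/2}+2l\epsilon\big)\le C\epsilon^{1/3}.
\]
It follows that $\|[\exp(i\sum_qt_qf_q^2),\sigma]\|_1\le C|t|\epsilon^{1/3}$ for $t\in\mathbb R^{\cA}$. By \textbf{AF}, every $\varphi\in C^\infty(M)$ is a smooth, compactly supported function of $(f_q^2)_q$. Fourier inversion then gives $\|[\varphi,\sigma]\|_1\le C_\varphi\epsilon^{1/3}$. Finally, $\mathsf D_{f'}\sigma-\sigma=\sum_qf'_q[\sigma,f'_q]$, and likewise for $f$.
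\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wide}]
Since $\tau<\iota$, there is a detector $f'$ satisfying \textbf{AR} and \textbf{AF}; see Section~\ref{sec:examples}. Let $\Phi'$ be its averaged dynamics. We show that
\[
E_n(\phi):=\Big|\frac1n\sum_{j=0}^{n-1}\langle\phi,\Phi^{*j}(A)\phi\rangle-\int a\,\dd\lambda\Big|
\]
satisfies the hypotheses of Lemma~\ref{lem:as}. The Lipschitz bound is clear.

Let $\phi$ be a unit vector with $\|\phi\|_{\cH^1}\le n^5$, where $n\ge2$, and put $\rho_j:=\Phi^j(|\phi\rangle\langle\phi|)$. By \eqref{eq:growth}, $\tr\rho_j\jD^2\le Cn^{10}$ for $j\le2n$. The operator $\jD^{-d-1}$ is of trace class. Positivity of the relative entropy with respect to the corresponding state gives $S(\rho_j)\le C\log n$. The increments $s_j:=S(\rho_j)-S(\rho_{j-1})\ge0$ thus satisfy $\sum_{j\le2n}s_j\le C\log n$.

Lemma~\ref{lem:gain}, applied to $\sigma=U\rho_{j-1}U^*$, gives $\|\Phi'(\rho_{j-1})-\rho_j\|_1\le Cs_j^{1/6}$. By telescoping and H\"older's inequality, for $i<\ell\le n$,
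\[
\frac1n\sum_{j=0}^{n-1}\|\Phi'^{\,i}(\rho_j)-\rho_{j+i}\|_1\le C\ell\Big(\frac{\log n}n\Big)^{1/6}.
\]
On the other hand, we may apply \eqref{eq:finiteA}, for the detector $f'$ and $\ell$ steps, to the eigenvectors of $\rho_j$. With Jensen's inequality this gives
\[
\Big|\frac1\ell\sum_{i=0}^{\ell-1}\tr\big(\Phi'^{\,i}(\rho_j)A\big)-\int a\,\dd\lambda\Big|\le\delta+C_\delta\frac{\log n}\ell .
\]
Averaging over $j<n$, we conclude that
\[
E_n(\phi)\le\delta+C_\delta\frac{\log n}\ell+C\frac\ell n+C\ell\Big(\frac{\log n}n\Big)^{1/6}.
\]
The choice $\ell=\lceil n^{1/12}\rceil$ verifies the hypothesis. So $E_i(\psi_{n_{i-1}})\to0$ almost surely.

Let $Y_i$ be the average of $\langle\psi_j,A\psi_j\rangle$ over $n_{i-1}\le j<n_i$. These variables are uniformly bounded. Given the first $n_{i-1}$ outcomes, the mean of $Y_i$ is within $E_i(\psi_{n_{i-1}})$ of $\int a\,\dd\lambda$. Since $\sum_i(i/n_i)^2<\infty$, the strong law for martingales gives $n_I^{-1}\sum_{i\le I}iY_i\to\int a\,\dd\lambda$. As $n_{I+1}/n_I\to1$, the first assertion follows.

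For the second, take $A=K_w^*K_w$, which is an observable with symbol $p_w$. Let $iY_i$ be the number of occurrences of $w$ inside the $i$-th block. The conditional mean of $Y_i$ is within $E_i(\psi_{n_{i-1}})+O(1/i)$ of $\int p_w\,\dd\lambda=\Pcl(w)$, and the same argument applies.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{enumerate}
\item \textbf{Hyperbolic manifolds.} If $M$ has constant curvature $-1$, then $h_{\rm KS}=d-1$. Under \textbf{AR} and \textbf{AF}, the record of a relativistic particle has entropy rate $(d-1)\tau+h_{\rm noise}$. This value does not depend on the mass, the external potentials or the initial state.

\item \textbf{Sharp detectors.} Let $\tau<\iota$. Take smooth functions $h_l$ with $\sum_lh_l^2=1$, supported in balls of radius $r<(\iota-\tau)/2$. Take an embedding $(\varphi_1,\dots,\varphi_J):M\to(0,\pi/2)^J$. The functions $J^{-1/2}h_l\cos\varphi_i$ and $J^{-1/2}h_l\sin\varphi_i$ form a detector satisfying \textbf{AR} and \textbf{AF}.

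\item \textbf{Gaussian detectors.} Embed $M$ in a Euclidean space, and let $(z_q)$ be finitely many points that span this space affinely. For any width $\varsigma>0$, let $f_q(x)$ be proportional to $\exp(-|x-z_q|^2/4\varsigma^2)$, normalized by \eqref{eq:pu}. The functions $\log(f_q^2/f_{q'}^2)$ are affine in $x$ and determine $x$. So \textbf{AF} holds, and Theorem~\ref{thm:wide} applies.
\end{enumerate}

\appendix

\section{Two facts about pseudo-differential operators}\label{app:ops}

We identify vectors and covectors by the metric. We write $S^\mu$ for the symbol class $S^\mu_{1,0}(T^*M)$ and $\Op$ for a fixed quantization \cite{Ho}. All symbols are tacitly multiplied by a cutoff in $|p|$ that vanishes near $p=0$ and equals $1$ for $|p|\ge1$. The choice of this cutoff affects only smoothing terms.

An admissible Hamiltonian equals $\Op(\omega(|p|))$ plus a pseudo-differential operator of order zero, where $\omega'=c$. For \eqref{eq:Hmod} this holds uniformly in $\hbar$, by the semi-classical functional calculus \cite[Ch.~14]{Zw}. In the same way, $c(|D|)-1$ equals $\Op(c(|p|)-1)$ up to order $-1$. The operators $e^{-itH}$ are bounded on each $\cH^s$, uniformly for bounded $t$. The Hamiltonian flow of $\omega(|p|)$ is
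\begin{equation}\label{eq:flow}
\phi^t(yv)=y\,g^{tc(y)}v,\qquad v\in SM,\ y>0 .
\end{equation}
Each derivative $(y\partial_y)^jc$ is bounded, so composition with $\phi^t$ preserves bounded subsets of $S^\mu$.

We use Egorov's theorem in the following form. For $a\in S^\mu$ and bounded $t$,
\begin{equation}\label{eq:egorov}
e^{itH}\Op(a)e^{-itH}=\Op(a\circ\phi^t)+(\text{order }\mu-1),
\end{equation}
uniformly for $a$ in a bounded set and uniformly in $\hbar$. To prove it, differentiate $e^{-itH}\Op(a\circ\phi^t)e^{itH}$ in $t$. The commutator formula shows that the derivative has order $\mu-1$.

\begin{lemma}\label{lem:FP}
Let $\sigma_1,\dots,\sigma_I,\beta_1,\dots,\beta_J\in S^1$ be real, with $\sum_i\sigma_i^2\le\sum_j\beta_j^2$. Let $T_i-\Op(\sigma_i)$ and $B_j-\Op(\beta_j)$ be bounded on $\cH$. Then
\[
\sum_i\|T_i\psi\|^2\le2\sum_j\|B_j\psi\|^2+C\|\psi\|^2\qquad(\psi\in\cH^1).
\]
The constant depends only on $I$, $J$, the norms of the bounded terms and finitely many symbol seminorms.
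\end{lemma}

\begin{proof}
Take a partition of unity $\sum_l\zeta_l^2=1$ subordinate to charts. In a chart, let $u_l$ be the half-density $\psi$ multiplied by a cutoff equal to $1$ near $\supp\zeta_l$. Then
\[
\|\zeta_lT_i\psi\|=\|(\zeta_l\sigma_i)^{\rm w}u_l\|+O(\|\psi\|),
\]
where $\rm w$ denotes Weyl quantization on $\mathbb R^d$, and likewise for $B_j$. For real $a\in S^1$, the operator $(a^{\rm w})^2-(a^2)^{\rm w}$ is bounded. The Fefferman--Phong inequality \cite{FP}, \cite[Sect.~18.6]{Ho} states that the Weyl quantization of a non-negative symbol in $S^2$ is bounded below, by a constant that depends on finitely many seminorms. Applied to $\zeta_l^2(\sum_j\beta_j^2-\sum_i\sigma_i^2)$, it gives
\[
\sum_i\|(\zeta_l\sigma_i)^{\rm w}u_l\|^2\le\sum_j\|(\zeta_l\beta_j)^{\rm w}u_l\|^2+C\|\psi\|^2 .
\]
Sum over $l$. The cross terms are absorbed in the factor $2$.
\end{proof}

\section{The classical record}\label{app:cl}

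Under \textbf{AC}, the map $g^\tau$ on $(SM,\lambda)$ is isomorphic to a Bernoulli shift \cite{OW1,Ra}. We generate the detector noise from further independent uniform variables. The classical record can then be written as
\[
Q_j^{\rm cl}=G(\mathsf T^j\xi),
\]
where $\xi=(\xi_j)_{j\in\mathbb Z}$ is an i.i.d.\ sequence, $\mathsf T$ is the shift, and $G$ is a measurable function with values in $\cA$. In particular, the record is ergodic. For each $R$ there is a function $G_R$ of $\xi_{-R},\dots,\xi_R$ such that $\delta_R:=\operatorname{Prob}(G\ne G_R)$ tends to zero as $R\to\infty$.

\begin{proof}[Proof of Lemma~\ref{lem:bern}]
(a) Replacing $G$ by $G_R$ changes $\Psi$ by at most $\delta_R$ in $L^1$. The result is a function of $k+2R$ independent variables, each of which can change it by at most $(2R+1)/k$. By the Efron--Stein inequality, its variance is at most $(k+2R)(2R+1)^2/k^2$. Let $k\to\infty$ and then $R\to\infty$.

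(b), (c) We couple both records to a sequence $Q'$ whose blocks are independent, each with the law of a classical record of its length. The two couplings are then glued along $Q'$.

First we construct $Q\sim\PP$ and $Q'$ block by block. At each step we use an optimal coupling of $\Pcl$ with the conditional law of the next block of $Q$. The fraction $Y_i$ of disagreements in the $i$-th block has conditional mean $e_i$. In case (c), the strong law for martingales gives $n_I^{-1}\sum_{i\le I}i(Y_i-e_i)\to0$. So $Q$ and $Q'$ almost surely differ on a set of density zero.

Second, let $\xi^{(i)}$ agree with $\xi$ on the $i$-th block, and with a new independent copy of $\xi$ elsewhere. For $j$ in the $i$-th block put $Q'_j:=G(\mathsf T^j\xi^{(i)})$. This sequence has the required law. If $j$ is farther than $R$ from the ends of its block, then $Q_j'=Q_j^{\rm cl}$ unless $G\ne G_R$ at $\mathsf T^j\xi$ or at $\mathsf T^j\xi^{(i)}$.

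In case (b), the expected fraction of disagreements is therefore at most $2\delta_R+2(R+1)/k$. Its infimum over $R$ tends to zero as $k\to\infty$. In case (c), the two exceptional sets of times almost surely have density $\delta_R$. For the first this is the ergodic theorem, and for the second it is the strong law for independent blocks. The times near the ends of blocks have density zero. Let $R\to\infty$.
\end{proof}

\begin{lemma}\label{lem:clentropy}
Under \textbf{AC} and \textbf{AR}, the entropy rate of $\Pcl$ is $\tau h_{\rm KS}+h_{\rm noise}$.
\end{lemma}

\begin{proof}
Let $X$ be the compact set of pairs $(v,w)\in SM\times\cA^{\mathbb Z}$ with $\gamma_v(j\tau)\in\supp f_{w_j}$ for all $j$. The joint law of $v$ and the two-sided record is an invariant measure on $X$ for the map $g^\tau\times\mathsf T$. Given $v$, the outcomes are independent. By the Abramov--Rokhlin formula \cite{AR}, this measure has entropy $\tau h_{\rm KS}+h_{\rm noise}$.

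Suppose that $(v,w)$ and $(v',w)$ belong to $X$. As in Lemma~\ref{lem:geom}, suitable lifts of the two geodesics visit the same lifted balls. They stay at bounded distance for all $t\in\mathbb R$. By \textbf{AC} they coincide up to a shift of time, of size at most $2r$. Each fiber of the projection $(v,w)\mapsto w$ thus lies in a short orbit segment, which the flow transports without stretching. The fibers have zero topological entropy. By the theorem of Ledrappier and Walters \cite{LW}, the entropy of an invariant measure exceeds that of its projection by at most the mean topological entropy of the fibers. The two entropies are therefore equal.
\end{proof}

\end{document}
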